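\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,hyperref}
\title[Hikami--Lovejoy duals of positive knots]{Radial limits and mock modularity of the\\ Hikami--Lovejoy duals of positive knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\C{\mathbb{C}}
\newcommand\eps{\varepsilon}
\newcommand\qbin[2]{\begin{bmatrix}#1\\#2\end{bmatrix}_q}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}

\begin{document}


\begin{abstract}
Habiro's cyclotomic expansion attaches a series $U_K(x;q)$ to every knot $K$. For the torus knots $T_{2,2t+1}$ these are the duals of quantum modular forms found by Hikami and Lovejoy. We prove that for every positive knot, hyperbolic knots included, $U_K$ converges in the unit disc and the duality holds as an identity of radial limits, to all orders and at all roots of unity. We also prove that $U_K$ can be expressed through indefinite theta series, of any dimension, only if the Alexander polynomial is a product of cyclotomic polynomials. This answers a question of Lovejoy and Osburn. It also shows that the mixed mock modularity proved by Mortenson and Zwegers occurs for no other prime alternating knot.
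\end{abstract}

\maketitle

\section{Introduction and Statement of the Main Results}

For $0<|q|<1$ and $0\le n\le\infty$ we write
\[
(x)_n=(x;q)_n:=\prod_{i=0}^{n-1}(1-xq^i),\qquad \Theta(x;q):=(x)_\infty(q/x)_\infty(q)_\infty .
\]
The Kontsevich--Zagier series \cite{Za} and the generating function of strongly unimodal sequences are
\[
F(q):=\sum_{n\ge0}(q)_n,\qquad U(x;q):=\sum_{n\ge0}(-xq)_n(-q/x)_nq^{n+1}.
\]
Bryson, Ono, Pitman and Rhoades \cite{BOPR} found that $F(\zeta^{-1})=U(-1;\zeta)$ at every root of unity $\zeta$, where both sums terminate.

Hikami and Lovejoy \cite{HL} traced this duality to the trefoil, and their construction makes sense for any knot $K$. Let $J_N(q)=J_N(K;q)$ be the colored Jones polynomial. We normalize it to be $1$ for the unknot, with $J_2=q+q^3-q^4$ for the positive trefoil. Habiro \cite{Ha} proved that there are $C_n\in\Z[q^{\pm1}]$ such that
\begin{equation}\label{eq:habiro}
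J_N(q)=\sum_{n=0}^{N-1}C_n(q)\,(q^{1+N})_n(q^{1-N})_n\qquad(N\ge1).
\end{equation}

\begin{definition}
We set
\[
U_K(x;q):=\sum_{n\ge0}C_n(q)\,(-xq)_n(-q/x)_n .
\]
\end{definition}

If $\zeta$ has order $r$, then $U_K(-1;\zeta)$ is a finite sum equal to $J_r(\zeta)$, the Kashaev invariant \cite{MM}. For $K=T_{2,2t+1}$ the series $U_K$ is the function $U_t$ of \cite{HL}. Mortenson and Zwegers \cite{MZ} showed that $U_t$ is mixed mock modular, by writing it in terms of theta functions and Appell functions.

Two questions arise for other knots. The first is whether the function $U_K$ on the disc is related to the finite sums on the circle. This is not automatic. Habiro's series for the Poincar\'e sphere also converges in the disc and terminates at roots of unity, but its radial limits are twice its values \cite{Hi,Ma}. The second question is whether $U_K$ is still built from indefinite theta series. Lovejoy and Osburn \cite[Section 4]{LO} asked this for double twist knots.

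A knot is \emph{positive} if it has a diagram in which all crossings are positive. This class contains the positive torus knots, all knots that are closures of positive braids, and infinitely many non-fibered hyperbolic knots. Our main result answers the first question for the whole class. Given a root of unity $\zeta$, we expand the terms of $U_K(-x;q)$ at $\zeta$:
\begin{equation}\label{eq:g}
g_n(x,h):=C_n(q)(xq)_n(q/x)_n\Big|_{q=\zeta e^{-h}}=\sum_{j\ge0}g_{n,j}(x)h^j .
\end{equation}

\begin{theorem}\label{theo:main}
Let $K$ be a positive knot.
\begin{enumerate}
\item[\textnormal{(a)}] The series $U_K$ lies in $\Z[x^{\pm1}]((q))$ and converges locally uniformly for $x\ne0$ and $0<|q|<1$. We have
\[
U_K(-x;q)=\frac{(xq)_\infty(q/x)_\infty}{(q)_\infty^2}\sum_{N\ge1}
\frac{(-1)^{N-1}q^{\binom N2}(1-q^N)(1-q^{2N})}{(1-xq^N)(1-q^N/x)}\,J_N(q).
\]
\item[\textnormal{(b)}] Let $\zeta$ be a root of unity of order $r$. There are $\delta,B>0$ such that the series $u_j(x):=\sum_{n\ge0}g_{n,j}(x)$ converge uniformly for $|x^r-1|\le\delta$, and
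\[
\Bigl|U_K(-x;\zeta e^{-\eps})-\sum_{j<L}u_j(x)\eps^j\Bigr|\le B^{L}\,L!\,\eps^L
\]
for all such $x$, all $0<\eps\le\delta$ and all $L\ge1$.
\end{enumerate}
\end{theorem}

Taking $x=\zeta^N$ and using \eqref{eq:habiro}, we obtain
\begin{equation}\label{eq:limit}
\lim_{\eps\to0^+}U_K(-\zeta^N;\zeta e^{-\eps})=J_N(K;\zeta)\qquad(N\ge1).
\end{equation}
In particular, all Kashaev invariants of $K$ are radial limits of the single integral $q$-series $U_K(-1;q)$, which is itself a knot invariant. For $x=1$ the sums $u_j$ are finite, and they are the Taylor coefficients at $\zeta$ of $U_K(-1;q)$ viewed as an element of the Habiro ring.

\begin{remark}
Zagier's strange identity \cite{Za} and its extension to torus knots \cite{Str} express Kashaev invariants as radial limits of partial theta series. For the trefoil, radial limits involving $U$ were studied by Folsom, Ono and Rhoades \cite{FOR}. These results rest on explicit theta or Appell series.

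For $\zeta=1$, the series $\sum u_j\eps^j$ is the Melvin--Morton--Rozansky expansion. Its leading term is $1/\Delta_K(x)$, where $\Delta_K$ is the symmetric Alexander polynomial with $\Delta_K(1)=1$ \cite{BG}. Garoufalidis and L\^e \cite{GL} proved that this expansion gives the asymptotics of $J_N(e^{u/N})$ for small $u$. Kashaev, Mangazeev and Mari\~no \cite{KMM} study $U_K$, resummed when it diverges, as an analytic knot invariant. They obtain the expansion formally in examples and leave the remainder estimate open. See \cite{Umb} for a resummation of one divergent example. For general $\zeta$, the relation of $u_0$ to the ADO polynomial is described in \cite{Wi}.
\end{remark}

The proof of Theorem \ref{theo:main} uses no modularity. The main input is the following estimate.

\begin{theorem}\label{theo:bound}
Let $K$ be a positive knot. There is a constant $A$, and for every root of unity $\zeta$ a constant $B_\zeta$, such that
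\[
|J_N(K;\zeta e^{-\eps})|\le B_\zeta\,N^Ae^{AN\eps}\qquad\text{for all $N\ge1$ and $\eps>0$.}
\]
\end{theorem}

Thus $J_N(\zeta e^{-u/N})$ grows at most polynomially for every real $u>0$. For $\zeta=1$ and $u=2\pi i$, the volume conjecture predicts exponential growth when $K$ is hyperbolic.

To address the second question, we allow indefinite theta series in a wide sense.

\begin{definition}\label{def:hecke}
A \emph{cone sum} of dimension $k\ge0$ is a series
\[
H(x)=\sum_{n\in\Z_{\ge0}^k}e^{2\pi i\chi(n)}x^{\ell(n)}q^{Q(n)},
\]
where $\chi,\ell,Q$ are polynomials over $\Q$ of degree at most $1,1,2$, respectively. A \emph{theta product} is a nonzero finite product of functions $\Theta(\omega q^\alpha x^\beta;q^\gamma)$, with $\omega$ a root of unity, $\alpha,\beta,\gamma\in\Q$ and $\gamma>0$.

We say that $U_K$ is \emph{of Hecke type} if there are a theta product $\vartheta$ and cone sums $H_1,\dots,H_s$ with the following property. For each $0<q<1$ there are constants $c_i(q)\in\C$ such that
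\begin{equation}\label{eq:hecke}
\vartheta(x)\,U_K(-x;q)=\sum_{i=1}^s c_i(q)H_i(x),\qquad x=e^z,
\end{equation}
for $z$ on some vertical line on which all the $H_i$ converge absolutely.
\end{definition}

No condition is placed on the dimensions, the signatures or the $c_i(q)$. Theta functions, Hecke-type double-sums and the numerators of Appell functions \cite{HM}, with arguments of the form $\omega q^\alpha x^\beta$, are linear combinations of cone sums. So are products of these. The definition therefore covers mixed mock modular forms in the sense of \cite{MZ}, and $U_t$ is of Hecke type by \cite[Theorem 1.7]{MZ}.

\begin{theorem}\label{theo:hecke}
Let $K$ be a positive knot. If $U_K$ is of Hecke type, then every zero of $\Delta_K$ is a root of unity. In particular, $K$ is fibered.
\end{theorem}

\begin{corollary}\label{cor:class}
\textnormal{(a)} Let $m,p\ge1$. The function $U_{m,p}(x;q)$ of Lovejoy and Osburn is of Hecke type if and only if $m=p=1$.

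\textnormal{(b)} Let $K$ be a prime alternating knot. Then $U_K$ converges locally uniformly for $x\neq0$ and $0<|q|<1$ if and only if $K$ is positive. In that case $U_K$ is of Hecke type if and only if $K=T_{2,2t+1}$ for some $t\ge1$.
\end{corollary}

We do not obtain a transformation law for $U_K$ in general. We also do not decide which non-alternating knots with cyclotomic Alexander polynomial give series of Hecke type.

Section \ref{sec:bound} contains the proof of Theorem \ref{theo:bound}, and Section \ref{sec:main} that of Theorem \ref{theo:main}. Theorem \ref{theo:hecke} is proved in Section \ref{sec:hecke}. In Section \ref{sec:cor} we use \eqref{eq:limit} to show that the volume conjecture obstructs mock modularity of the one-variable series $U_K(-1;q)$. Section \ref{sec:app} contains the proof of Corollary \ref{cor:class} and an example.

\section{Proof of Theorem \ref{theo:bound}}\label{sec:bound}

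From now on $A$ denotes a constant that depends only on $K$ and may increase from line to line. For a Laurent polynomial $P$, we write $\|P\|$ for the sum of the absolute values of its coefficients. For integers $a,b,k\ge0$ put
\[
w(a,b,k;q):=q^{ab}\frac{(q)_{a+k}(q)_{b+k}}{(q)_a(q)_b(q)_k}=q^{ab}(q^{b+1})_k\qbin{a+k}{k}.
\]

\begin{lemma}\label{lem:w}
For each root of unity $\zeta$, the numbers $w(a,b,k;\zeta e^{-\eps})$ are bounded uniformly in $a,b,k\ge0$ and $\eps>0$.
\end{lemma}

\begin{proof}
A limiting case of the $q$-Chu--Vandermonde sum reads
\[
\sum_{k=0}^{\min(i,l)}w(i-k,l-k,k;q)=1 .
\]
Indeed, when $1/q$ is a prime power, the $k$th term is the proportion of $i\times l$ matrices over $\mathbb F_{1/q}$ that have rank $k$. Hence $0\le w(a,b,k;p)\le1$ for real $0<p<1$.

Let $\zeta$ have order $r$, and put $q=\zeta e^{-\eps}$ and $p=e^{-r^2\eps}$. We claim that
\begin{equation}\label{eq:compare}
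\log|(q)_n|=\log\,(p;p)_{\lfloor n/r\rfloor}+O_\zeta(1).
\end{equation}
For $1\le s<r$, the function $u\mapsto\log|1-\zeta^se^{-u}|$ is bounded and of bounded variation on $[0,\infty)$. Group the factors of $(q)_n$ into blocks
\[
1-\zeta^se^{-(mr+s)\eps}\qquad(1\le s\le r).
\]
An incomplete last block has no factor with $s=r$, so it contributes $O_\zeta(1)$. In the complete blocks, replace $mr+s$ by $(m+1)r$. This changes $\log|(q)_n|$ by at most the sum of the $r-1$ total variations. The $m$th block now has product $1-p^{m+1}$, which proves \eqref{eq:compare}.

Let $a',b',k'$ be the integer parts of $a/r,b/r,k/r$. Then $|q|^{ab}\le p^{a'b'}$. Moreover $\lfloor(a+k)/r\rfloor\ge a'+k'$, and likewise for $b$. Since $(p;p)_n$ decreases with $n$, equation \eqref{eq:compare} gives
\[
|w(a,b,k;q)|\ll_\zeta w(a',b',k';p)\le1.\qedhere
\]
\end{proof}

We next write $J_N$ in terms of $w$. For positive braids and real $q$, this is the known probabilistic reading of the $R$-matrix, which goes back to Jones \cite{Jo}; see also \cite{Bi}.

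\begin{lemma}\label{lem:state}
Suppose that $K$ has a positive diagram with $c$ crossings. Then $J_N(q)$ is a sum of at most $N^{2c}$ terms of the form
\[
q^{\rho}\prod_{\nu=1}^c w(a_\nu,b_\nu,k_\nu;q),\qquad |\rho|\le AN,\quad a_\nu+k_\nu<N,\quad b_\nu+k_\nu<N .
\]
Consequently $\|J_N\|\le A^N$, and the exponents of $J_N$ lie in $[-AN,AN^2]$.
\end{lemma}

\begin{proof}
Cut the diagram open to an upward oriented $(1,1)$-tangle. After a planar isotopy, both strands point upward at each crossing. Put $M=N-1$, $v=q^{-1/2}$ and
\[
\{n\}!:=\prod_{j=1}^n(v^j-v^{-j})=v^{n(n+1)/2}(q)_n .
\]
We use the Reshetikhin--Turaev state sum \cite{RT,KM}. A state labels the edges between crossings by $0,\dots,M$, with label $0$ on the two open ends. A local extremum on an edge labelled $i$ has weight $1$ or $v^{\pm(M-2i)}$. Consider a crossing with incoming labels $(i,j)$, read from left to right. Its weight vanishes unless the outgoing labels are $(j+k,i-k)$ with $k\ge0$. Including the framing correction, the weight is then
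\[
v^{-\frac12M(M+2)+\frac12(M-2i+2k)(M-2j-2k)+\binom k2}\,
\frac{\{i\}!\,\{M-j\}!}{\{k\}!\,\{i-k\}!\,\{M-j-k\}!}.
\]
With $a=i-k$ and $b=M-j-k$, this equals $q^{e}w(a,b,k;q)$, where
\begin{align*}
e&=\tfrac12\bigl(M+M^2-M(a+b)-k(a+b+k)\bigr)\\
&=\tfrac M2+\tfrac M2\bigl(j-(i-k)\bigr)-\tfrac14\bigl(i^2+j^2-(j+k)^2-(i-k)^2\bigr).
\end{align*}

We sum the last line over all crossings. The third term cancels, because each inner edge is incoming once and outgoing once.

For the second term, number the regions of the diagram so that the number increases by $1$ from the left of each edge to its right. Multiply each label by the number of the region to the left of its edge. At a crossing whose leftmost region has number $m$, the incoming products minus the outgoing products equal
\[
mi+(m+1)j-m(j+k)-(m+1)(i-k)=j-(i-k).
\]
So the second term cancels as well. What remains is $cM/2$ together with the contribution of the extrema, and this is $O(N)$.

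Finally, each $w$ that occurs is a polynomial in $q$ of degree $O(N^2)$ with $\|w\|\le4^N$. This gives the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:bound}]
Put $q=\zeta e^{-\eps}$ in Lemma \ref{lem:state}. Then $|q^\rho|\le e^{AN\eps}$, and Lemma \ref{lem:w} bounds each of the $c$ remaining factors.
\end{proof}

\section{Proof of Theorem \ref{theo:main}}\label{sec:main}

Suppressing $q$, we write
\begin{gather*}
d_N(x):=(1-xq^N)(1-q^N/x),\qquad \sigma_n(x):=d_1(x)\cdots d_n(x),\\
\alpha_N:=(-1)^{N-1}q^{\binom N2}(1-q^N)(1-q^{2N}),\qquad S_n(x):=\sum_{k<n}C_k\sigma_k(x).
\end{gather*}
The first lemma is a case of Bailey's lemma, which Hikami and Lovejoy \cite[Section 4]{HL} applied to $U_t$. We need it as an interpolation formula.

\begin{lemma}\label{lem:interp}
Let $0<|q|<1$, and let $y_1,y_2,\dots$ satisfy $|y_N|\le R^N$ for some $R$. Let $P_n$ be the polynomial in $x+x^{-1}$ of degree less than $n$ with $P_n(q^N)=y_N$ for $1\le N\le n$. Then
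\begin{equation}\label{eq:lagrange}
P_n(x)=\sum_{N=1}^n\frac{\sigma_n(x)}{d_N(x)}\,\frac{\alpha_Ny_N}{(q)_{n-N}(q)_{n+N}}
\end{equation}
and
\begin{equation}\label{eq:interp}
\lim_{n\to\infty}P_n(x)=\sum_{N\ge1}\frac{\sigma_\infty(x)}{d_N(x)(q)_\infty^2}\,\alpha_Ny_N .
\end{equation}
The convergence is uniform when $R$ is bounded and $(x,q)$ stays in a compact subset of $\{x\ne0,\ 0<|q|<1\}$.
\end{lemma}

\begin{proof}
Equation \eqref{eq:lagrange} is Lagrange's formula, because
\[
\prod_{\substack{1\le j\le n\\ j\ne N}}(1-q^{j+N})(1-q^{j-N})=\frac{(q)_{n-N}(q)_{n+N}}{\alpha_N}.
\]
The products $\sigma_n/d_N$ are bounded independently of $n$ and $N$, and $|(q)_{n\pm N}|\ge(|q|;|q|)_\infty$. Hence \eqref{eq:interp} follows by dominated convergence.
\end{proof}

By \eqref{eq:habiro}, the choice $y_N=J_N(q)$ gives $P_n=S_n$. The norm bound in the next lemma was proved for all knots by Garoufalidis and L\^e \cite{GL}. We include a short proof.

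\begin{lemma}\label{lem:C}
The exponents of $C_{n-1}$ lie in $[n-A,An^2]$, and $\|C_{n-1}\|\le A^n$.
\end{lemma}

\begin{proof}
Comparing the coefficients of $(x+x^{-1})^{n-1}$ in \eqref{eq:lagrange} gives
\[
(q)_{2n}\,C_{n-1}=\sum_{N=1}^nq^{n-N}\alpha_N\qbin{2n}{n-N}J_N .
\]
The quantity $\binom N2-N-AN$ is bounded below. By Lemma \ref{lem:state}, the right side therefore has exponents in $[n-A,An^2]$ and norm at most $A^n$. This proves the first claim.

On the circle $|q|=e^{-1/n}$ we have $|(q)_{2n}|\ge(|q|;|q|)_\infty\ge e^{-\pi^2n/6}$, so $|C_{n-1}|\le A^n$ there. By Cauchy's inequality, each of the $O(n^2)$ coefficients of $C_{n-1}$ is at most $A^ne^{An}$ in absolute value.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:main}\,\textnormal{(a)}]
Lemma \ref{lem:C} shows that $U_K$ converges $q$-adically. Lemma \ref{lem:state} gives $|J_N(q)|\le(A|q|^{-A})^N$, so Lemma \ref{lem:interp} applies with $y_N=J_N(q)$.
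\end{proof}

For the rest of this section we fix a root of unity $\zeta$ of order $r$. Implied constants may depend on $K$ and $\zeta$. By Lemma \ref{lem:C} there is $A_1\ge1$ such that
\begin{equation}\label{eq:Cnear}
|C_k(\zeta e^{-h})|\le A_1^{k+1}\qquad\text{for $h\in\C$ with $(k+1)|h|\le1$.}
\end{equation}

\begin{lemma}\label{lem:terms}
There is $0<\delta_1\le1$ such that $g_k(x,h)\ll2^{-k}$ whenever $|x^r-1|\le\delta_1$ and $(k+1)|h|\le\delta_1$.
\end{lemma}

\begin{proof}
Let $\delta_1$ be small. Then $x$ is within $O(\delta_1)$ of a power of $\zeta$, and $q^j=\zeta^j+O(\delta_1)$ for $j\le k$. So every factor $d_j(x)$ of $\sigma_k(x)$ has absolute value at most $9$, and among any $r$ consecutive factors one is $O(\delta_1)$. Hence $|\sigma_k(x)|\le9^k(c_1\delta_1)^{\lfloor k/r\rfloor}$, where $c_1$ depends only on $r$. Now use \eqref{eq:Cnear} and take $c_1\delta_1\le(18A_1)^{-r}$.
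\end{proof}

\begin{lemma}\label{lem:prefactor}
For every $\eta>0$ there is $\delta>0$ such that
\[
\frac{\sigma_\infty(x)}{d_N(x)(q)_\infty^2}\ll\eps^{-r-1}e^{\eta/\eps}
\]
for $q=\zeta e^{-\eps}$, $0<\eps\le\delta$, $|x^r-1|\le\delta$ and all $N\ge1$.
\end{lemma}

\begin{proof}
Let $0<\kappa<1$. If $\delta$ is small, we can write $x=q^my$ with $0\le m<r$ and $|y^{\pm1}-1|\le\kappa$. The factors of $\sigma_\infty(x)/d_N(x)$ then have the form $1-y^{\pm1}q^i$. Pair each factor having $i\ge1$ with a factor $1-q^i$ of $(q)_\infty^2$.

Fewer than $r$ factors of the numerator are left over, and they are bounded. At most $r+1$ factors of the denominator are left over, and each has absolute value at least $1-e^{-\eps}$. For the pairs we have
\[
\Bigl|\frac{1-y^{\pm1}q^i}{1-q^i}\Bigr|\le1+\frac{\kappa}{e^{i\eps}-1}.
\]
Their product is therefore at most
\[
\exp\Bigl(\frac2\eps\int_0^\infty\log\Bigl(1+\frac\kappa{e^u-1}\Bigr)du\Bigr).
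\]
The integral tends to $0$ with $\kappa$, by dominated convergence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:main}\,\textnormal{(b)}]
Choose $0<\delta_2\le\delta_1/2$ so small that
\begin{equation}\label{eq:delta2}
\delta_2\bigl(\log(8A_1)+u\bigr)\le u^2/8\qquad\text{for all }u\ge\delta_1/r .
\end{equation}
Let $q=\zeta e^{-\eps}$ with $0<\eps\le\delta_2$, and put $n=\lfloor\delta_2/\eps\rfloor$. We first show that $S_n(x)$ is exponentially close to $U_K(-x;q)$.

Apply Lemma \ref{lem:interp} to the sequence $y_N=S_n(q^N)$. Its interpolating polynomials are eventually equal to $S_n$. Subtracting the result from part (a) gives
\begin{equation}\label{eq:remainder}
U_K(-x;q)-S_n(x)=\sum_{N>n}\frac{\sigma_\infty(x)}{d_N(x)(q)_\infty^2}\,\alpha_N\bigl(J_N(q)-S_n(q^N)\bigr).
\end{equation}

If $N\eps\le\delta_1/r$, then $|q^{Nr}-1|\le\delta_1$, so $S_n(q^N)\ll1$ by Lemma \ref{lem:terms}. If $N\eps>\delta_1/r$, we use $|d_j(q^N)|\le4e^{N\eps}$ together with \eqref{eq:Cnear} and \eqref{eq:delta2} to get
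\[
|S_n(q^N)|\le\bigl(8A_1e^{N\eps}\bigr)^n\le e^{N^2\eps/8}.
\]
Theorem \ref{theo:bound} gives $J_N(q)\ll\eps^{-A}e^{N^2\eps/8}$. Since $|\alpha_N|\le4e^{-N(N-1)\eps/2}$, it follows that
\[
\sum_{N>n}\bigl|\alpha_N\bigl(J_N(q)-S_n(q^N)\bigr)\bigr|
\ll\eps^{-A}\sum_{N>\delta_2/\eps}e^{-N^2\eps/4}\ll\eps^{-A}e^{-\delta_2^2/(4\eps)}.
\]
Now take $\delta\le\delta_2$ as in Lemma \ref{lem:prefactor}, with $\eta=\delta_2^2/8$, and put $c_2=\delta_2^2/16$. For $|x^r-1|\le\delta$ and $\eps\le\delta$, equation \eqref{eq:remainder} yields
\begin{equation}\label{eq:expsmall}
U_K(-x;q)-S_n(x)\ll e^{-c_2/\eps}\le L!\,(\eps/c_2)^L .
\end{equation}

It remains to expand $S_n(x)=\sum_{k<n}g_k(x,\eps)$. Lemma \ref{lem:terms} and Cauchy's inequality give
\[
g_{k,j}(x)\ll2^{-k}\bigl((k+1)/\delta_1\bigr)^j,
\]
so the series $u_j$ converge uniformly. Put $t_k=(k+1)\eps/\delta_2$. Then $g_{k,j}(x)\eps^j\ll2^{-k-j}t_k^j$. We have $t_k\le1$ for $k<n$ and $t_k>1$ for $k\ge n$. Therefore
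\begin{align*}
S_n(x)-\sum_{j<L}u_j(x)\eps^j
&=\sum_{k<n}\sum_{j\ge L}g_{k,j}(x)\eps^j-\sum_{k\ge n}\sum_{j<L}g_{k,j}(x)\eps^j\\
&\ll\sum_{k\ge0}2^{-k}t_k^L\ll L!\,(2\eps/\delta_2)^L,
\end{align*}
where the last step uses $(k+1)^L\le2^LL!\,e^{(k+1)/2}$. The implied constants do not depend on $L$. Together with \eqref{eq:expsmall}, this proves the theorem.
\end{proof}

\section{Proof of Theorem \ref{theo:hecke}}\label{sec:hecke}

Assume \eqref{eq:hecke}, and fix a transcendental number $0<q<1$. Since $\Theta(qx;q)=-x^{-1}\Theta(x;q)$, there is an integer $a_0\ge1$ such that $\vartheta(q^ax)/\vartheta(x)$ has the form $\omega q^cx^b$ for all $a\in a_0\Z$. Here and below $\omega$ is a root of unity and $b,c\in\Q$.

A \emph{shift} is an operator
\[
(\mu g)(x)=\omega q^cx^b\,g(q^ax),\qquad a\in a_0\Z .
\]
A \emph{binomial} is an operator $\mu-1$, where $\mu$ is a shift with $(a,b)\ne(0,0)$. These operators act on functions of $z=\log x$. They also act coefficientwise on formal series $\sum_{m\in\Q}\gamma_mx^m$. We regard a cone sum as such a formal series, provided the sum defining each $\gamma_m$ converges absolutely.

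The following lemma iterates the index shift used for double-sums in \cite{HM} and \cite[Lemma 2.3]{MZ}.

\begin{lemma}\label{lem:cone}
Every finite linear combination of such cone sums is annihilated by a product of binomials.
\end{lemma}

\begin{proof}
Let $H=\sum_nt_n(x)$ be a cone sum of dimension $k$. Its \emph{type} is the triple $(k,G,\lambda)$, where $G$ is the Hessian of $Q$ and $\lambda$ is the gradient of $\ell$. A shift maps a cone sum to a cone sum of the same type.

For each type we can choose $v\in\Z^k$ and $a\in a_0\Z$ with
\[
Gv=a\lambda\qquad\text{and}\qquad(a,\lambda\cdot v)\ne(0,0).
\]
Indeed, if $\lambda$ is in the image of $G$, we can take $a\ne0$. Otherwise, since $G$ is symmetric, we can take $a=0$ and $v\in\ker G$ with $\lambda\cdot v\ne0$.

With this choice, $t_{n+v}=\mu_Ht_n$ for a shift $\mu_H$ that does not depend on $n$ and has parameters $a$ and $b=\lambda\cdot v$. Hence
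\[
(\mu_H-1)H=\Bigl(\sum_{n\in v+\Z_{\ge0}^k}-\sum_{n\in\Z_{\ge0}^k}\Bigr)t_n(x),
\]
and both sums converge absolutely in each coefficient. The symmetric difference of the two orthants is a finite disjoint union of translated orthants of smaller dimension. So the right side is a linear combination of cone sums of dimension less than $k$. It is zero if $k=0$.

Now consider a linear combination of cone sums, and pick a type of maximal dimension $k$ that occurs in it. The binomials $\mu_H-1$ belonging to this type commute, because they have the same $a$ and $b$. Their product removes this type and creates no new type of dimension $k$. The lemma follows by induction on $k$ and on the number of types of dimension $k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:hecke}]
Put $f(x)=U_K(-x;q)$. By Theorem \ref{theo:main}\,(a), the product $\vartheta f$ is an entire function of $z$, with period $2\pi id$ for some integer $d\ge1$. Its Fourier series is the right side of \eqref{eq:hecke}. By Lemma \ref{lem:cone}, a product of binomials annihilates $\vartheta f$.

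Conjugation by $\vartheta$ maps shifts to shifts. It preserves $a$, and it preserves $b$ when $a=0$. So it maps binomials to binomials, and we obtain $Pf=0$ for a product $P$ of binomials.

We evaluate this equation at $x=q^N$ with $N$ large, using $f(q^N)=J_N(q)$. The result is a polynomial relation, with algebraic coefficients, for a fractional power of $q$. As $q$ is transcendental, the relation holds identically.

We may therefore put $q=e^h$ with $h$ a formal variable. Let
\[
\hat f(z,h):=\sum_{n\ge0}C_n(q)\sigma_n(x)\Big|_{x=e^z,\ q=e^h}\in\Q[[z,h]].
\]
The sum is well defined because its $n$th term has total order at least $2n$. We have $\hat f(Nh,h)=J_N(e^h)$. Thus $P\hat f$ vanishes on $z=Nh$ for all large $N$. Considering homogeneous parts, we conclude that $P\hat f=0$. The Melvin--Morton--Rozansky theorem \cite{BG} states that
\begin{equation}\label{eq:mmr}
\hat f(z,0)=1/\Delta_K(e^z).
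\end{equation}

For each factor of $P$ with $(\omega,b)\ne(1,0)$, consider the zeros of $\omega e^{bz}-1$. All of them lie in $Z:=\frac{2\pi i}D\Z$ for a suitable integer $D\ge1$. Call a power series in $z$ \emph{continuable} if it converges near $0$ and continues analytically along every path from $0$ that does not meet $Z$ again.

Let $\varphi=\sum_j\varphi_j(z)h^j\in\C[[z,h]]$, and let $\mu-1$ be a factor of $P$. Then
\[
(\mu-1)\varphi=\omega e^{ch+bz}\varphi(z+ah,h)-\varphi(z,h).
\]
We claim that if every $h$-coefficient of $(\mu-1)\varphi$ is continuable, then so is every $\varphi_j$. We argue by induction on $j$.

If $(\omega,b)\ne(1,0)$, the coefficient of $h^j$ shows that $(\omega e^{bz}-1)\varphi_j$ is continuable. Hence so is $\varphi_j$. If $(\omega,b)=(1,0)$, then $a\ne0$, and the coefficient of $h^{j+1}$ shows that $a\varphi_j'+c\varphi_j$ is continuable. Solving this differential equation introduces no new singularities. This proves the claim.

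We apply the claim to the factors of $P$ in turn, starting from $P\hat f=0$. It follows that \eqref{eq:mmr} is continuable, so all its poles lie in $Z$. Hence every zero of $\Delta_K$ is a root of unity.

Since $\Delta_K(1)=1$, the polynomial $\Delta_K$ is primitive, and so its leading coefficient is $\pm1$. A positive knot with this property is fibered \cite{Cr}.
\end{proof}

\section{A corollary to Theorem \ref{theo:main}}\label{sec:cor}

Theorem \ref{theo:hecke} concerns the dependence on $x$ and says nothing about a single specialization. For $x=-1$ the radial limits give a different obstruction.

Let $q=e^{2\pi i\tau}$. All forms in this section have weight in $\frac12\Z$ and a unitary multiplier system on some group $\Gamma(M)$. By a mock modular form of weight $k$ we mean a holomorphic function $\phi$, meromorphic at $i\infty$, such that
\[
\phi(\tau)+\int_{-\overline\tau}^{i\infty}\frac{s(\xi)\,d\xi}{(-i(\xi+\tau))^{k}}
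\]
transforms with weight $k$ for some cusp form $s$ of weight $2-k$, possibly zero. We call a finite sum $\sum_j\psi_j\phi_j$ \emph{mixed mock modular} if the $\psi_j$ are meromorphic modular forms and the $\phi_j$ are mock modular forms; compare \cite{DMZ}.

\begin{corollary}\label{cor:volume}
Let $K$ be a positive knot, and suppose that $q^\alpha U_K(-1;q)$ is mixed mock modular on $\Gamma(M)$ for some $\alpha\in\Q$. Then $J_N(K;e^{2\pi i/N})=O(N^C)$ for some $C$, as $N$ runs through the multiples of $M$.
\end{corollary}

\begin{proof}
Write $\Phi(\tau)=q^\alpha U_K(-1;q)=\sum_j\psi_j\phi_j$. Let $M\mid N$ and $y>0$, and put
\[
\gamma=\begin{pmatrix}1&0\\N&1\end{pmatrix},\qquad\tau=-\frac1N+iy,\qquad\text{so that}\quad\gamma\tau=\frac1N+\frac i{N^2y}.
\]
Let $\phi_j$ have weight $k_j$ and cusp form $s_j$. Its transformation law reads
\[
\phi_j(\gamma\tau)=\nu_j\,(Ny)^{k_j}\bigl(\phi_j(\tau)+I_j(y)\bigr),\qquad
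I_j(y):=i\int_0^\infty\frac{s_j(\frac1N+it)}{(t+y)^{k_j}}\,dt,
\]
with $|\nu_j|=1$. We transform $\psi_j$ as well and insert the Fourier expansions at $i\infty$. For fixed $N$ and $y\to\infty$, this gives
\[
\Phi(\gamma\tau)=\sum_{\lambda}e^{\lambda y}R_\lambda(y)+o(1).
\]
Here $\lambda$ runs over a finite set of nonnegative numbers. Each $R_\lambda$ is a linear combination, with coefficients $O(N^C)$, of functions $y^\kappa$ and $y^\kappa I_j(y)$. The exponents $\kappa$ lie in a finite set that does not depend on $N$.

By \eqref{eq:limit}, the left side tends to $e^{2\pi i\alpha/N}J_N(e^{2\pi i/N})$. Suppose that $R_\lambda\not\equiv0$ for some $\lambda>0$, and take the largest such $\lambda$. Then $R_\lambda(y)$ decays exponentially as $y\to+\infty$. But $R_\lambda$ is holomorphic and polynomially bounded on the sector $|\arg(y-2)|<3\pi/4$, whose opening exceeds $\pi$. By the Phragm\'en--Lindel\"of principle it vanishes identically, a contradiction.

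The limit is therefore the constant term in the asymptotic expansion of $R_0(y)$. This term is a linear combination, with coefficients $O(N^C)$, of $1$ and of moments
\[
\int_0^\infty s_j\bigl(\tfrac1N+it\bigr)\,t^m\,dt,
\]
where $m$ is bounded independently of $N$. For a suitable $c>0$ we have $s_j(\xi)\ll(\operatorname{Im}\xi)^{k_j/2-1}e^{-c\operatorname{Im}\xi}$. Using this bound both directly and after transforming by $\gamma$, we get
\[
s_j\bigl(\tfrac1N+it\bigr)\ll t^{k_j/2-1}\min\bigl(e^{-ct},e^{-c/(N^2t)}\bigr).
\]
So the moments are bounded by a power of $N$, which completes the proof.
\end{proof}

\section{Applications of the results}\label{sec:app}

\begin{proof}[Proof of Corollary \ref{cor:class}]
(a) By its definition in \cite{LO}, $U_{m,p}=U_K$ for the positive double twist knot $K$ with
\[
\Delta_K(x)=mp\,(x+x^{-1})-(2mp-1).
\]
This polynomial is primitive, and it is monic only when $m=p=1$. In that case $K$ is the trefoil and $U_{1,1}=U_1$. The claim follows from Theorem \ref{theo:hecke}.

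(b) If $K$ is positive, then $U_K$ converges by Theorem \ref{theo:main}. Conversely, suppose that $U_K(-1;q)$ converges uniformly on $|q|=\frac12$. Then the $C_n$ are uniformly bounded on this circle, and \eqref{eq:habiro} gives $J_N\ll N\,2^{N^2/2}$ there. As $J_N$ has integer coefficients, its lowest exponent is at least $-N^2/2-O(N)$.

For a reduced alternating diagram with $c_-$ negative crossings, the lowest exponent is $-c_-N^2/2+O(N)$ \cite{Le}. So $c_-\le1$. In an alternating diagram, all crossings in one block of the Seifert graph have the same sign \cite{Cr}. A single negative crossing would thus form a block by itself and would be nugatory. Hence $c_-=0$ and $K$ is positive.

Now suppose that $U_K$ is of Hecke type. Then $K$ is fibered by Theorem \ref{theo:hecke}. It is also strongly quasipositive, as every positive knot is \cite{Ru}. A fibered, strongly quasipositive, alternating knot is a connected sum of knots $T_{2,2t+1}$ \cite{BBG,Ni}. Since $K$ is prime, there is only one summand. The converse follows from \cite[Theorem 1.7]{MZ}.
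\end{proof}

\begin{example}
The hyperbolic positive knot with the fewest crossings is $5_2$. Here $U_K=U_{1,2}$, and
\[
U_{5_2}(-1;q)=\sum_{n\ge k\ge0}q^{n+k^2+k}(q)_n^2\qbin nk=1+q-q^2+q^3-3q^4+3q^5+\cdots .
\]
By Theorem \ref{theo:main}, this function has a finite radial limit at every root of unity. For instance,
\[
U_{5_2}(-1;e^{-\eps})=1+2\eps^2-6\eps^3+O(\eps^4),\qquad\lim_{q\to-1^+}U_{5_2}(-1;q)=-7 .
\]
Ohtsuki \cite{O1} proved the volume conjecture for $5_2$, so the radial limit at $e^{2\pi i/N}$ grows exponentially with $N$. By Corollary \ref{cor:volume}, no series $q^\alpha U_{5_2}(-1;q)$ is mixed mock modular in the sense of Section \ref{sec:cor}. The same holds for every hyperbolic positive knot that satisfies the volume conjecture. By \cite{O2}, this includes $7_2$, $7_3$, $7_4$ and $7_5$.
\end{example}

\end{document}
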